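\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\maC{\mathcal C}\def\maH{\mathcal H}\def\maK{\mathcal K}
\def\maL{\mathcal L}\def\maM{\mathcal M}\def\maP{\mathcal P}
\def\maS{\mathcal S}\def\fD{\mathfrak D}\def\fC{\mathfrak C}
\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\Ad{\operatorname{Ad}}\def\supp{\operatorname{supp}}
\def\id{\operatorname{id}}\def\what{\widehat}\def\EG{\underline EG}

\begin{document}

\title{The Higson-Roe sequence for locally compact groupoids.\\ Paschke-Higson duality and the universal sequence}
\author{Claude}
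\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the universal Higson-Roe exact sequence for every second countable locally compact Hausdorff groupoid with a Haar system, with arbitrary separable coefficients and for every completion of the crossed product between the maximal and the reduced one. The main step is Paschke-Higson duality for all proper actions of these groupoids. It rests on an equivariant Voiculescu theorem which needs no \'etale, cocompactness or dimension hypothesis.
\end{abstract}

\section{Introduction}

Higson and Roe \cite{HR} placed the Baum-Connes map of a discrete group in an exact sequence whose third term, the analytic structure group, is the $K$-theory of an algebra of pseudolocal operators. Benameur and Roy defined these algebras for \'etale groupoids in \cite{BR1}. In \cite{BR2, BR3} they obtained the universal sequence for $X\rtimes\Gamma$, where $\Gamma$ is discrete and $X$ is compact, metrizable and finite dimensional. An extension to \'etale groupoids is announced in \cite{BR2}. The present paper treats the whole class of groupoids for which Tu \cite{Tu} formulated the Baum-Connes conjecture.

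Let us describe the results. Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system and let $B$ be a separable $G$-algebra. Let $B\rtimes_\tau G$ be any $C^*$-completion lying between the maximal and the reduced crossed products. To every $G$-compact proper $G$-space $Z$ we attach an \emph{absorbing} module $\maH_Z$ and a dual algebra $D^*_{G,\tau}(\maH_Z)$, which is unique up to isomorphism. We set
\begin{equation}\label{defS}
S^\tau_{i+1}(G;B):=\varinjlim_{Z\subset\EG}K_i\big(D^*_{G,\tau}(\maH_Z)\big),\qquad
RK_i(G;B):=\varinjlim_{Z\subset\EG}KK^G_i(C_0(Z),B),
\end{equation}
where $Z$ runs over the closed $G$-compact subspaces of a locally compact, second countable universal proper $G$-space $\EG$.

\begin{thmA}
For all such $G$, $B$ and $\tau$, the following periodic sequence is exact, $\mu_0$ and $\mu_1$ being the Baum-Connes assembly maps:
\[
\begin{CD}
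K_0(B\rtimes_\tau G)@>>>S_1^\tau(G;B)@>>>RK_1(G;B)\\
@A{\mu_0}AA @. @VV{\mu_1}V\\
RK_0(G;B)@<<<S_0^\tau(G;B)@<<<K_1(B\rtimes_\tau G)
\end{CD}
\]
\end{thmA}

The theorem covers Lie groups, $p$-adic groups, their actions, and all Hausdorff Lie groupoids. A groupoid with a non-discrete isotropy group is not equivalent to an \'etale groupoid, so the theorem does not reduce to the \'etale case. Its proof goes through the following duality, in which $Z$ need not be $G$-compact and its anchor map need not be open.

\begin{thmB}
Let $Z$ be a second countable locally compact Hausdorff proper $G$-space. Let $A$ be a separable $G$-algebra with a non-degenerate equivariant homomorphism from $C_0(Z)$ to its centre. Then absorbing $(A,B)$-modules $\maH$ exist, and for each of them the Paschke-Higson map
\[
\maP:K_i\big(Q^*_G(\maH)\big)\longrightarrow KK^G_{i+1}(A,B),\qquad i\in\Z_2,
\]
is an isomorphism. If $A=C_0(Z)$ and the anchor map is open and onto, one may take the module with fibres $\ell^2\N\otimes L^2(G^x)\otimes L^2(Z_x)\otimes B_x$.
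\end{thmB}

We now compare with earlier work. The class of algebras $A$ is modelled on \cite{BR3}, where the duality for $X\rtimes\Gamma$ is deduced from the Pimsner-Popa-Voiculescu theorem \cite{PPV}. Benameur and Moulard \cite{BM} extended the sequence for $X\rtimes\Gamma$ to admissible crossed products. Discrete groups with coefficients are treated in \cite[Appendix A]{GWY} and \cite{BEL}.

For \'etale groupoids, Guo \cite{Guo} computes the $KK$-theory of the Rips complexes of equivariant coarse groupoids by localization algebras. Mao \cite{Mao1} constructs universal modules over certain cocompact simplicial complexes, and expects their existence in general to be difficult. Theorem \ref{absorb} below provides them over every proper $G$-space, with covering isometries which are moreover adjointable and pseudolocal. The sequel \cite{Mao2} studies the Paschke-Higson map with coefficients for $G$-compact spaces over \'etale groupoids. We have seen only excerpts of it, and claim no priority for any \'etale statement it may contain.

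For locally compact groups, Roe algebras are used in \cite{HWW} and localization algebras in \cite{Nishikawa}, and there are Paschke type dualities with other dual algebras \cite{Thomsen2, Szabo}. For Lie groupoids, Zenobi \cite{Zenobi} obtained a different exact sequence from the adiabatic deformation. We do not compare it with ours, and we do not treat non-Hausdorff groupoids.

Our method uses neither slices nor selection theorems. We run the Arveson-Kasparov proof of Voiculescu's theorem \cite{Arveson, Kasparov1} on the support of a cutoff function, ignoring the action. We then spread the result over $L^2(G)$, as is done for discrete groups in \cite{GWY, BR2}. Properness turns every error term into a compactly supported continuous family of compact operators on $G$. The same principle shows that homotopies can be replaced by operator homotopies.

\tableofcontents

\medskip
\noindent{\bf Notations.}
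Spaces are second countable, locally compact and Hausdorff, $G$-algebras are separable and trivially graded, and Hilbert modules are countably generated. The unit space of $G$ is $X$, and $(\lambda^x)$ is a left Haar system on the fibres $G^x=r^{-1}(x)$. We use Le Gall's $KK^G$ \cite{LeGall} and regard algebras, modules and operators as fields over $X$.

If $v$ is such a field, $v^g$ denotes the translate by $g\in G$ of its value at $s(g)$; it lives over $r(g)$. In a formula involving $g$, a field with no superscript is evaluated at $r(g)$. The symbol $\int\cdots dg$ denotes the field $x\mapsto\int_{G^x}\cdots d\lambda^x(g)$.

We write $E^\infty=\ell^2\N\otimes E$ and $\theta_{\xi,\eta}=\xi\langle\eta,\cdot\rangle$. A \emph{frame} of $E$ is a sequence $(\xi_m)$ with $\sum\theta_{\xi_m,\xi_m}=1$ strictly. Frames exist by Kasparov's stabilization theorem.

\section{The dual algebras of a proper action}

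We fix $Z$, $A$ and $B$ as in Theorem B, and denote the anchor map by $\rho:Z\to X$. The homomorphism $C_0(Z)\to A$ is understood to be $C_0(X)$-linear.

\subsection{Modules and operators}

An \emph{$(A,B)$-module} is a Hilbert $G$-module $E$ over $B$ with a non-degenerate equivariant $C_0(X)$-linear representation of $A$. We omit the representation from the notation. An adjointable operator $T\in\maL(E,E')$ between two such modules is
\begin{itemize}
\item \emph{invariant} if $T^g=T$ for all $g\in G$;
\item \emph{pseudolocal} if $[T,a]=Ta-aT$ is compact for all $a\in A$;
\item \emph{locally compact} if $fT$ and $Tf$ are compact for all $f\in C_c(Z)$;
\item \emph{properly supported} if for each $f\in C_c(Z)$ there is $f'\in C_c(Z)$ with $fT=fTf'$ and $Tf=f'Tf$;
\item an \emph{intertwiner} if it is invariant and commutes with $A$.
\end{itemize}
If $T$ is pseudolocal or properly supported, local compactness follows from the compactness of the operators $fT$ alone.

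\begin{definition}
We denote by $\fD(E,E')$ the space of invariant pseudolocal operators and by $\fC(E,E')$ the subspace of locally compact ones. Their properly supported elements form the spaces $D_G(E,E')$ and $C_G(E,E')$. For $E'=E$, the norm closures of the latter are $D^*_G(E)$ and $C^*_G(E)$, and $Q^*_G(E):=D^*_G(E)/C^*_G(E)$.
\end{definition}

The module $L^2(G,E)$ is the completion of $C_c(G,r^*E)$ for the inner product $\int\langle\zeta(g),\zeta'(g)\rangle dg$. The algebras $A$ and $B$ act pointwise, and $G$ acts by $(h\zeta)(g)=h\,\zeta(h^{-1}g)$. It is again an $(A,B)$-module. All our compactness arguments use the following lemma.

\begin{lemma}\label{compact}
Let $E,E'$ be Hilbert $G$-modules over $B$.
\begin{enumerate}
\item If $k\in C_c(G,r^*\maK(E,E'))$, then $\int k(g)dg$ is compact. So is the operator $E\to L^2(G,E')$ sending $\xi$ to $g\mapsto k(g)\xi$.
\item Let $V$ be a $G$-algebra or a Hilbert $G$-module, and let $\kappa:V\to\maK(E,E')$ be bounded and $C_0(X)$-linear. If $v$ is a continuous section of $r^*V$, then $g\mapsto g\,\kappa_{s(g)}(g^{-1}v(g))\,g^{-1}$ is a continuous section of $r^*\maK(E,E')$.
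\end{enumerate}
\end{lemma}

\begin{proof}
For $k(g)=\phi(g)\theta_{\eta,\xi}$ with $\phi\in C_c(G)$, both operators in (1) have rank one. A general $k$ is a uniform limit of sums of such sections, with supports in a fixed compact set, and the two operators then converge in norm. For (2), $\kappa$ induces a continuous map of bundles over $X$, and the actions of $G$ are continuous.
\end{proof}

For instance, if $T$ is pseudolocal and $a\in A$, then $g\mapsto[T^g,a]$ is a continuous section of $r^*\maK(E,E')$.

\subsection{Averaging}

A \emph{cutoff system} is a sequence of pairs $c_i,\chi_i\in C_c(Z)$, with $c_i\geq0$ and $0\leq\chi_i\leq1$, such that $\chi_i=1$ near $\supp c_i$, the sets $G\cdot\supp\chi_i$ form a locally finite family, and
\[
\sum_i\int(c_i^2)^gdg=1.
\]
To construct one, recall that $Z/G$ is locally compact, Hausdorff and second countable, and that $Z\to Z/G$ is open. Choose relatively compact open sets $U_i\subset Z$ whose images form a locally finite cover of $Z/G$. They can be taken subordinate to any given open cover of $Z$. Choose $b_i\geq 0$ in $C_c(U_i)$ such that every orbit meets some set $\{b_i>0\}$. Then divide the $b_i$ by the square root of the positive invariant continuous function $\sum_i\int(b_i^2)^gdg$, and take $\chi_i\in C_c(U_i)$. When $Z$ is $G$-compact, a single pair $(c,\chi)$ suffices.

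We fix a cutoff system. By properness,
\begin{equation}\label{finite}
\{(i,g):f\chi_i^g\neq0\}\text{ is relatively compact in }\N\times G,\quad\text{for every }f\in C_c(Z).
\end{equation}

\begin{lemma}\label{spread}
Let $V_i\in\maL(E,E')$ be pseudolocal operators with $V_i^*V_i=c_i^2$ and $\chi_iV_i=V_i$. Then $(W\xi)_i(g):=V_i^g\xi$ defines an isometry $W\in D_G(E,L^2(G,E')^\infty)$.
\end{lemma}

\begin{proof}
We have $V_i=\chi_iV_i\chi_i$. By \eqref{finite}, $W\xi$ is compactly supported in $(i,g)$ when $\xi\in C_c(Z)E$, and
\[
\langle W\xi,W\xi\rangle=\sum_i\int\langle\xi,(c_i^2)^g\xi\rangle dg=\langle\xi,\xi\rangle.
\]
On compactly supported sections, $W$ has the adjoint $\zeta\mapsto\sum_i\int(V_i^*)^g\zeta_i(g)dg$. So $W$ is an adjointable isometry. It is invariant because $hV_i^{h^{-1}g}h^{-1}=V_i^g$.

Given $f\in C_c(Z)$, the supports of the $\chi_i^g$, for $(i,g)$ in the set \eqref{finite}, lie in one compact set. Any $f'\in C_c(Z)$ equal to $1$ there satisfies $fW=fWf'$ and $Wf=f'Wf$. Finally, for $a\in C_c(Z)A$, the operator $[W,a]$ is given by the compactly supported section $(i,g)\mapsto[V_i^g,a]$. It is compact by Lemma \ref{compact}.
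\end{proof}

Let $W_c$ be the isometry obtained from $V_i=c_i$. For $T\in\maL(E)$, let $T^\natural$ be the invariant operator on $L^2(G,E)^\infty$ which acts by $T^g$ at the point $g$. We set
\[
\Phi(T):=W_c^*T^\natural W_c=\sum_i\int(c_iTc_i)^gdg.
\]
The map $\Phi$ is unital and completely positive. After multiplication on either side by some $f\in C_c(Z)$, the sum and the integral run over a compact set of pairs $(i,g)$.

Call $T$ \emph{essentially invariant} if $g\mapsto f(T^g-T)$ is a continuous section of $r^*\maK(E)$ for all $f\in C_c(Z)$. The operator of an equivariant Kasparov cycle has this property by definition.

\begin{proposition}\label{average}
For every $T\in\maL(E)$, the operator $\Phi(T)$ is invariant and properly supported. If $T$ is pseudolocal or locally compact, so is $\Phi(T)$. If $T$ is pseudolocal and essentially invariant, then $\Phi(T)-T$ is locally compact.
\end{proposition}

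\begin{proof}
Invariance is clear, and proper support follows as in Lemma \ref{spread}. For $a\in C_c(Z)A$ we have $[\Phi(T),a]=\sum_i\int c_i^g[T^g,a]c_i^gdg$. If $T$ is locally compact, each $c_iTc_i$ is compact. Finally, for $f\in C_c(Z)$,
\[
f(\Phi(T)-T)=\sum_i\int\Big(fc_i^g[T,c_i]^g+(c_i^2)^gf(T^g-T)\Big)dg.
\]
Lemma \ref{compact} applies in each case.
\end{proof}

\begin{corollary}\label{quotient}
We have $C^*_G(E)=D^*_G(E)\cap\fC(E)$ and $Q^*_G(E)=\fD(E)/\fC(E)$. Every element of $Q^*_G(E)$ lifts to $D_G(E)$.
\end{corollary}

\begin{proof}
If $T_n\in D_G(E)$ converges to $T\in\fC(E)$, then $T_n-\Phi(T_n)+\Phi(T)$ lies in $C_G(E)$ and converges to $T$. Any $T\in\fD(E)$ equals $\Phi(T)$ modulo $\fC(E)$.
\end{proof}

\begin{remark}\label{metric}
Suppose that $Z$ carries a continuous invariant family of proper metrics, as in \cite{BR1}. Taking the $U_i$ of fibrewise diameter at most $1$, every $\Phi(T)$ has propagation at most $1$. So the quotient algebra defined there by finite propagation is also $\fD(E)/\fC(E)$. If $Z$ is $G$-compact, an invariant operator has finite propagation exactly when it is properly supported, and the three algebras agree with ours.
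\end{remark}

The \emph{Paschke-Higson map} $\maP_E:K_i(Q^*_G(E))\to KK^G_{i+1}(A,B)$ is defined as in \cite{BR1}. A projection $P$ or a unitary $u$ in $M_n(Q^*_G(E))=Q^*_G(E^n)$ is lifted to $D_G(E^n)$ and sent to the class of
\[
(E^n,2P-1),\qquad\text{respectively}\qquad\Big(E^n\oplus E^n,\begin{pmatrix}0&u^*\\u&0\end{pmatrix}\Big).
\]
This is well defined, since paths in the quotient lift to operator homotopies.

\section{Functoriality of the dual algebras}

\subsection{Absorbing modules}

\begin{definition}
An $(A,B)$-module $\maH$ is \emph{absorbing} if $D_G(E,\maH)$ contains an isometry for every $(A,B)$-module $E$.
\end{definition}

An \emph{invariant system} on $Z$ is a family of Radon measures $\nu^x$ with support $Z_x=\rho^{-1}(x)$, such that $g_*\nu^{s(g)}=\nu^{r(g)}$ and $x\mapsto\int fd\nu^x$ is continuous for $f\in C_c(Z)$. One exists whenever $\rho$ is open and onto \cite[Proposition 2.5]{Williams}. For a Hilbert $B$-module $E$, let $L^2(Z,E)$ be the completion of $C_c(Z,\rho^*E)$ defined by $\nu$, with $C_0(Z)$ acting by scalar multiplication. We put
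\[
\maH_\nu:=L^2\big(G,L^2(Z,B)\big)^\infty.
\]
The following Voiculescu theorem is proved in Appendix \ref{Covering}.

\begin{theorem}\label{absorb}
\begin{enumerate}
\item Absorbing $(A,B)$-modules exist.
\item If $\maH$ and $\maH'$ are absorbing, then $D_G(\maH,\maH')$ contains a unitary.
\item If $A=C_0(Z)$ and $\nu$ is an invariant system, then $\maH_\nu$ is absorbing.
\end{enumerate}
\end{theorem}

An isometry $W\in D_G(E,E')$ induces homomorphisms $\Ad_W:T\mapsto WTW^*$ on the algebras $C^*_G$, $D^*_G$ and $Q^*_G$.

\begin{lemma}\label{independent}
The maps $(\Ad_W)_*$ on $K$-theory do not depend on $W$, and $\maP_{E'}\circ(\Ad_W)_*=\maP_E$.
\end{lemma}

\begin{proof}
The first assertion is the classical argument of \cite{HRbook}. For two isometries $W_1,W_2$, the unitary
\[
\begin{pmatrix}1-W_1W_1^*&W_1W_2^*\\W_2W_1^*&1-W_2W_2^*\end{pmatrix}\in M_2(D_G(E'))
\]
conjugates $\Ad_{W_1}\oplus0$ to $0\oplus\Ad_{W_2}$. The second assertion holds for the inclusions $j,j'$ of $E,E'$ in $E\oplus E'$, which only add degenerate cycles. Since $(\Ad_j)_*=(\Ad_{j'})_*(\Ad_W)_*$ by the first assertion, it holds for $W$.
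\end{proof}

\subsection{The Roe ideal and the crossed product}\label{ideal}

In the rest of this section $A=C_0(Z)$, the space $Z$ is $G$-compact, and the cutoff system is a single pair $(c,\chi)$. We adapt the module used in \cite{Roe, BR1}.

Recall that $E\rtimes_\tau G:=E\otimes_B(B\rtimes_\tau G)$ is the completion of $C_c(G,r^*E)$ for the inner product
\[
\langle\Xi,\Xi'\rangle(g)=\int h\langle\Xi(h^{-1}),\Xi'(h^{-1}g)\rangle\,d\lambda^{r(g)}(h).
\]
We equip $E_c:=C_c(Z)E$ with the operations
\[
\langle\xi,\eta\rangle_G(g)=\langle\xi,\eta^g\rangle,\qquad\xi\cdot\alpha=\int\xi^g\,g(\alpha(g^{-1}))\,dg,\qquad\alpha\in C_c(G,r^*B).
\]
For real $f\in C_c(Z)$, define a module map $\sigma_f:E_c\to C_c(G,r^*E)$ by $(\sigma_f\xi)(g)=f\xi^g$. Substitution in the definitions shows that it has the formal adjoint $\sigma_f^*\Xi=\int f^g\,g(\Xi(g^{-1}))dg$, and that
\begin{equation}\label{sigma}
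\sigma_f^*(T\otimes1)\sigma_{f'}=\int(fTf')^gdg\quad\text{on }E_c,\qquad T\in\maL(E).
\end{equation}
In particular $\sigma_c$ preserves inner products. So $E_c$ has a completion $\what E$, which is a Hilbert $B\rtimes_\tau G$-module.

The operator $\sigma_f^*\sigma_f$ is multiplication by the continuous invariant function $m_f=\int(f^2)^gdg$, which is bounded since $Z/G$ is compact. As $\|m_f\|-m_f$ is the square of a real invariant function, $\sigma_f$ extends to an adjointable operator on $\what E$. The projection $\sigma_c\sigma_c^*$ is convolution by the Mishchenko idempotent $p(g)=cc^g$. Thus $\sigma_c$ identifies $\what E$ with $p(E\rtimes_\tau G)$.

\begin{proposition}\label{hat}
Every invariant properly supported operator $T:E\to E'$ induces an adjointable operator $\what T:\what E\to\what{E'}$. Let $D^*_{G,\tau}(E)$ and $C^*_{G,\tau}(E)$ be the closures of $D_G(E)$ and $C_G(E)$ in $\maL(\what E)$. Then:
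\begin{enumerate}
\item $C^*_{G,\tau}(E)=\maK(\what E)$;
\item for the reduced completion, these closures are $D^*_G(E)$ and $C^*_G(E)$;
\item for every $\tau$, $D^*_{G,\tau}(E)/C^*_{G,\tau}(E)=Q^*_G(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real $f\in C_c(Z)$ with $cT=cTf$. By invariance, $T=\int(c^2Tf)^gdg$. Formula \eqref{sigma} then gives the extension $\what T=\sigma_c^*(cT\otimes1)\sigma_f$.

(1) For $\xi,\eta\in E_c$, the rank one operator of $\what E$ defined by $\xi,\eta$ is induced by $\int(\theta_{\xi,\eta})^gdg$, which belongs to $C_G(E)$. Conversely, if $T\in C_G(E)$, then $cT$ is a norm limit of sums of operators $\theta_{\xi,\eta}$. By \eqref{sigma}, $\sigma_c^*(\theta_{\xi,\eta}\otimes1)\sigma_f$ is the rank one operator defined by $c\xi$ and $f\eta$. So $\what T$ is compact.

(2) The reduced crossed product is faithfully represented on $L^2(G,B)$ by
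\[
(\Lambda(\alpha)\zeta)(g)=\int g(\alpha(g^{-1}h))\zeta(h)\,d\lambda^{r(g)}(h).
\]
Put $U(\xi\otimes\zeta)=\int\xi^g\zeta(g)dg$. Since $\langle\xi^g,\eta^h\rangle=g(\langle\xi,\eta\rangle_G(g^{-1}h))$, this defines an isometry $U:\what E\otimes_\Lambda L^2(G,B)\to E$. Taking $\zeta$ concentrated near the units, we approximate any $\xi b$, so $U$ is onto. We have $U(\what T\otimes1)=TU$, and faithfulness of $\Lambda$ gives $\|\what T\|=\|T\|$.

(3) By (2), the quotient surjects onto $Q^*_G(E)$. For $T\in D_G(E)$ and $k\in C_G(E)$, the operator $\Phi(T+k)$ equals $T$ modulo $C_G(E)$. It acts on $\what E$ as $\sigma_c^*((T+k)\otimes1)\sigma_c$, which has norm at most $\|T+k\|$. Hence the surjection is isometric.
\end{proof}

For discrete groups and transformation groupoids, (3) is known from \cite{HR2010, BM}. Lemma \ref{independent} holds for the $\tau$-completions, with the same proof.

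Fix an absorbing module $\maH_Z$. Let $I_Z\subset B\rtimes_\tau G$ be the closed ideal spanned by the inner products of $\what\maH_Z$. Each $\what E$ embeds isometrically in $\what\maH_Z$, so $I_Z$ contains the inner products of every $\what E$. By Proposition \ref{hat}, $\what\maH_Z$ is a Morita equivalence, and it gives an isomorphism
\[
\maM_Z:K_*\big(C^*_{G,\tau}(\maH_Z)\big)\longrightarrow K_*(I_Z).
\]
The ideal $I_Z$ can be proper, for instance when $G=X$, $B=C_0(X)$ and $Z$ is a proper compact subset of $X$.

\subsection{Maps of spaces}

Let $\varphi:Z'\to Z$ be a continuous $G$-map between $G$-compact proper $G$-spaces. It is automatically proper. Indeed, write $Z'=G\cdot K'$ with $K'$ compact. For compact $K\subset Z$, the set $\varphi^{-1}(K)$ is contained in $C\cdot K'$, where $C=\{g:g\varphi(K')\cap K\neq\emptyset\}$ is compact.

Composition with $\varphi^*$ therefore turns a $(C_0(Z'),B)$-module $E$ into a $(C_0(Z),B)$-module $\varphi_*E$. The module $\what E$ is unchanged and $D_G(E)\subset D_G(\varphi_*E)$. In particular $I_{Z'}\subset I_Z$. Choosing an isometry $W\in D_G(\varphi_*\maH_{Z'},\maH_Z)$, we obtain a morphism $\Ad_W$ between the extensions
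\begin{equation}\label{extension}
0\to C^*_{G,\tau}(\maH_Z)\to D^*_{G,\tau}(\maH_Z)\to Q^*_G(\maH_Z)\to0
\end{equation}
attached to $Z'$ and to $Z$.

\begin{proposition}\label{functor}
The induced maps $\varphi_*$ on $K$-theory are independent of $W$ and functorial in $\varphi$. Under $\maP$ they correspond to the usual maps on $KK^G_*(C_0(\cdot),B)$. Under $\maM$ they correspond to the maps induced by $I_{Z'}\subset I_Z$.
\end{proposition}

\begin{proof}
The first two sentences follow from Lemma \ref{independent}. For the last one, $\what W$ is an adjointable isometry, so it identifies $\what\maH_{Z'}$ with the essential submodule of the representation $\Ad_W:\maK(\what\maH_{Z'})\to\maK(\what\maH_Z)$.
\end{proof}

\section{Paschke-Higson duality}

\subsection{Statement of the theorem}

We return to general $Z$ and $A$. Together with Theorem \ref{absorb}, the next result proves Theorem B.

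\begin{theorem}\label{paschke}
If $\maH$ is absorbing, then $\maP_\maH:K_i(Q^*_G(\maH))\to KK^G_{i+1}(A,B)$ is an isomorphism for $i\in\Z_2$.
\end{theorem}

A \emph{symmetry of degree $1$} is a pair $(E,F)$, where $E$ is an $(A,B)$-module and $F$ is a self-adjoint unitary of $Q^*_G(E)$. In \emph{degree $0$} we also require that $E=E^+\oplus E^-$ be graded by submodules and that $F$ be odd. A symmetry is \emph{trivial} if it lifts to an intertwiner which is a self-adjoint unitary, odd in degree $0$. The following proposition is proved in Appendix \ref{Homotopy}.

\begin{proposition}\label{homotopy}
Let $(E,F)$ be a symmetry for the pair $(A,B[0,1])$, with end points $(E_{[0]},F_{[0]})$ and $(E_{[1]},F_{[1]})$. After adding trivial symmetries, the end points are carried by the same module and are joined by a norm continuous path of symmetries.
\end{proposition}

\subsection{Proof of the duality theorem}

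We construct an inverse $\Psi$. For each module $E$, an isometry in $D_G(E,\maH)$ gives a map
\[
\iota_E:K_*(Q^*_G(E))\to K_*(Q^*_G(\maH)).
\]
By Lemma \ref{independent} it is canonical, $\iota_\maH=\id$, and $\iota_{E'}(\Ad_W)_*=\iota_E$ for every isometry $W\in D_G(E,E')$. In particular $\iota_{E\oplus E'}[y\oplus y']=\iota_E[y]+\iota_{E'}[y']$.

\medskip
\textbf{Step 1: a swindle.} Let $y$ be an intertwiner of $E$ which is a projection or a unitary. Then $y^\infty$ is an intertwiner of $E^\infty$, and $y\oplus y^\infty$ is conjugate to $y^\infty$ by a unitary intertwiner. Hence $\iota_E[y]=0$.

\medskip
\textbf{Step 2: the class of a symmetry.} In degree $1$ we set $\Psi(E,F)=\iota_E[(1+F)/2]$.

In degree $0$, let $u$ be the component of $F$ from $E^+$ to $E^-$. Choose a module $E'$ and a unitary intertwiner $v:E^-\oplus E'\to E^+\oplus E'$; the module $E'=E^\infty$ will do. We set
\[
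\Psi(E,F)=\iota_{E^+\oplus E'}[v(u\oplus1)].
\]
Replacing $(E',v)$ by $(E'\oplus E'',v\oplus1)$ does not change this class. Two choices of $v$ on the same module differ by a unitary intertwiner. So by Step 1 the class is independent of $(E',v)$.

In both degrees, $\Psi$ is additive, invariant under unitary equivalence and constant along norm continuous paths. It vanishes on trivial symmetries by Step 1.

\medskip
\textbf{Step 3: the class of a Kasparov cycle.} Let $(E,F)$ be an equivariant cycle for $(A,B)$, possibly with a degenerate representation. Kasparov products exist, and the cycle $(A,0)$ is a unit for them \cite{LeGall}. So $(E,F)$ has the same class as a cycle $(\overline{AE},F')$, where $F'a-aF:E\to\overline{AE}$ is compact for all $a\in A$. This condition determines $F'$ up to a locally compact operator.

By Proposition \ref{average}, $\Phi(F')$ is a locally compact perturbation of $F'$ lying in $D_G(\overline{AE})$. It defines a symmetry which depends only on $(E,F)$ and represents the same $KK^G$-class. We define $\Psi(E,F)$ to be $\Psi$ of this symmetry.

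For a cycle over $B[0,1]$, this construction commutes with evaluation at $0$ and $1$. By Proposition \ref{homotopy} and Step 2, $\Psi$ is therefore a well defined homomorphism $KK^G_{i+1}(A,B)\to K_i(Q^*_G(\maH))$.

\medskip
\textbf{Step 4: the two compositions.} Lemma \ref{independent} gives $\maP_\maH\iota_E=\maP_E$. In degree $1$ this says that $\maP_\maH\Psi=\id$. In degree $0$, the cycle attached to $v(u\oplus1)$ is unitarily equivalent, by means of $v$, to the sum of $(E,F)$ and a degenerate cycle. So again $\maP_\maH\Psi=\id$.

Conversely, let $y$ be a projection or a unitary in $Q^*_G(\maH^n)$. Taking $E'=0$ and $v=1$ in the unitary case, we find $\Psi\maP_\maH[y]=\iota_{\maH^n}[y]$. Now $\iota_{\maH^n}$ is the usual identification of $K_*(M_n(Q^*_G(\maH)))$ with $K_*(Q^*_G(\maH))$, since it is inverse to the corner inclusion. Hence $\Psi\maP_\maH=\id$. \qed

\begin{corollary}
For every proper $G$-space $Z$ and every absorbing $(A,B)$-module $\maH$, there is a periodic exact sequence
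\[
\cdots\to KK^G_i(A,B)\to K_i(C^*_G(\maH))\to K_i(D^*_G(\maH))\to KK^G_{i+1}(A,B)\to\cdots
\]
\end{corollary}

\section{The universal sequence}

Let $Z$ be $G$-compact. The assembly map of \cite{Tu} is descent followed by the product with the idempotent $p$:
\[
\mu^Z[E,F]=[p(E\rtimes_\tau G),\,p(F\otimes1)p]\in KK_*(\C,B\rtimes_\tau G).
\]
For an intermediate completion, this is the maximal assembly map followed by the quotient map. As usual, $KK_*(\C,\cdot)$ is identified with $K_*$ through the boundary map of $\maK\to\maL\to\maL/\maK$, which fixes the signs. The assembly map on $RK_*(G;B)$ is the limit of the $\mu^Z$.

\begin{proposition}\label{square}
Let $\partial$ be the boundary map of \eqref{extension}. Then $\mu^Z\circ\maP$ equals $\maM_Z\circ\partial$ followed by $K_*(I_Z)\to K_*(B\rtimes_\tau G)$.
\end{proposition}

\begin{proof}
Let $y$ be a projection or a unitary over $Q^*_G(\maH_Z)$. Let $(E,F)$ be the cycle defining $\maP[y]$, with $F\in D_G(E)$. By \eqref{sigma}, $\sigma_c$ identifies the cycle defining $\mu^Z[E,F]$ with $(\what E,\what{\Phi(F)})$. Since $\Phi(F)-F\in C_G(E)$, this is a compact perturbation of $(\what E,\what F)$. The class of the latter is the image of $[y]$ under the boundary map of
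\[
0\to\maK(\what\maH_Z)\to\maL(\what\maH_Z)\to\maL(\what\maH_Z)/\maK(\what\maH_Z)\to0,
\]
followed by the map induced by the module $\what\maH_Z$. By Proposition \ref{hat}, \eqref{extension} maps to this extension by the identity on the ideal. Naturality of boundary maps concludes the proof.
\end{proof}

\begin{proposition}\label{full}
\begin{enumerate}
\item If $Z$ is $G$-compact and its anchor map is open and onto, then $I_Z=B\rtimes_\tau G$.
\item The union of the ideals $I_Z$, over the closed $G$-compact subspaces $Z\subset\EG$, is dense in $B\rtimes_\tau G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be any proper $G$-space with open surjective anchor map, let $\nu$ be an invariant system on $Y$, and put $E=L^2(G,L^2(Y,B))$. Given $\alpha,\beta\in C_c(G,r^*B)$, choose a real $\psi\in C_c(Y)$ with $\int\psi^2d\nu^x=1$ for $x\in s(\supp\alpha)$. The functions
\[
\xi(h,y)=\psi(h^{-1}y)\alpha(h)^*,\qquad\eta(h,y)=\psi(h^{-1}y)\beta(h)^*
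\]
belong to $C_c(Y)E$. By invariance of $\nu$,
\[
\langle\xi,\eta^g\rangle=\int\alpha(h)\,g(\beta(g^{-1}h))^*\,d\lambda^{r(g)}(h)=(\alpha*\beta^*)(g).
\]
These products span a dense subspace of $B\rtimes_\tau G$. Taking $Y=Z$ proves (1).

For (2), take $Y=G$ with the Haar system, and choose a $G$-map $\varphi:Y\to\EG$. There is an invariant open set $U\subset Y$ with $G$-compact closure such that $\xi,\eta\in C_c(U)E$. Then $\overline{C_0(U)E}$ is a $(C_0(\overline U),B)$-module, so $\alpha*\beta^*\in I_{\overline U}$. This ideal is contained in $I_Z$ for the closed $G$-compact subspace $Z=\varphi(\overline U)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply $K$-theory to \eqref{extension}. Using Theorem \ref{paschke} and $\maM_Z$, we obtain an exact sequence
\begin{equation}\label{levelZ}
\cdots\to KK^G_i(C_0(Z),B)\to K_i(I_Z)\to K_i(D^*_{G,\tau}(\maH_Z))\to KK^G_{i+1}(C_0(Z),B)\to\cdots
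\end{equation}
It is natural in $Z$ by Proposition \ref{functor}. Its direct limit over the closed $G$-compact subspaces of $\EG$ is exact. By Proposition \ref{full} and continuity of $K$-theory, $\varinjlim K_i(I_Z)=K_i(B\rtimes_\tau G)$. By Proposition \ref{square}, the first arrow becomes the assembly map.
\end{proof}

\begin{corollary}
The groups $S^\tau_*(G;B)$ do not depend on the model of $\EG$. They both vanish if and only if the assembly map $RK_*(G;B)\to K_*(B\rtimes_\tau G)$ is bijective.
\end{corollary}

\begin{proof}
There are $G$-maps in both directions between $Z$ and $Z\times[0,1]$, so $I_Z=I_{Z\times[0,1]}$. By \eqref{levelZ} and the five lemma, the projection $Z\times[0,1]\to Z$ induces an isomorphism on $K_*(D^*_{G,\tau})$, and both end inclusions induce its inverse. So $G$-homotopic maps induce the same homomorphism. This proves the first assertion, and the second follows from exactness.
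\end{proof}

\begin{remark}
Let $G=X\rtimes\Gamma$ with $X$ compact, let $B=C(X)$, and take the reduced completion. The spaces $X\times Z_0$, with $Z_0\subset\underline E\Gamma$ cocompact, are cofinal in $\EG=X\times\underline E\Gamma$, and $\maH_\nu=C(X)\otimes L^2Z_0\otimes\ell^2\Gamma^\infty$. By Remark \ref{metric} and Theorem \ref{absorb}, the groups \eqref{defS} are then those of \cite{BR2}. We recover the two main theorems of that paper, with no condition on the dimension of $X$.
\end{remark}

\appendix

\section{Existence of covering isometries}\label{Covering}

We prove Theorem \ref{absorb}. Say that a module $E_0$ \emph{weakly contains} $E$ if, given $\xi_1,\dots,\xi_n\in E$, a finite set $\mathcal F\subset A$ and $\varepsilon>0$, there are $\eta_1,\dots,\eta_n\in E_0^\infty$ such that
\[
\|\langle\xi_k,a\xi_l\rangle-\langle\eta_k,a\eta_l\rangle\|<\varepsilon\qquad(a\in\mathcal F,\ 1\leq k,l\leq n).
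\]
This notion does not involve $G$. The next lemma is the argument of \cite{Arveson, Kasparov1} with control of supports.

\begin{lemma}\label{voiculescu}
Suppose that $E_0$ weakly contains $E$, and let $(c,\chi)$ be one pair of a cutoff system. Then there is a pseudolocal $V\in\maL(E,E_0^\infty)$ with $V^*V=c^2$ and $\chi V=V$.
\end{lemma}

\begin{proof}
Choose a real $\chi'\in C_c(Z)$ with $\chi'c=c$ and $\chi\chi'=\chi'$. The submodule $E'=\overline{cE}$ is stable under $A$, and $\chi'$ acts on it as the identity. The operator $c:E\to E'$ is adjointable and commutes with $A$.

Let $(\xi_m)$ be a frame of $E'$ and put $p_N=\sum_{m\leq N}\theta_{\xi_m,\xi_m}$. Let $(a_j)$ be a dense sequence in the unitization $A^+$, with $a_1=1$. Apply weak containment to $\xi_1,\dots,\xi_N$ and to the elements $\chi'a_j\chi'\in A$, $j\leq N$. We get vectors $\eta_m$, depending on $N$, such that $v_N=\sum_{m\leq N}\theta_{\chi'\eta_m,\xi_m}\in\maK(E',E_0^\infty)$ satisfies
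\[
\chi v_N=v_N,\qquad\|v_N^*a_jv_N-p_Na_jp_N\|<1/N\quad(j\leq N).
\]
Thus $\|v_N\|\leq2$, and $v_N^*av_N\to a$ strictly for every $a\in A^+$. Expanding the product, we see that $[v_N,a]^*[v_N,a]\to0$ strictly. Hence, for $d=d^*\in\maK(E')$,
\[
\|[v_N,a]d\|\to0,\qquad\|dv_N^*v_Nd-d^2\|\to0.
\]

A quasicentral approximate unit of $\maK(E')$ provides positive compact operators $d_n$, $n\geq1$, with $\sum d_n^2=1$ strictly and $\|[d_n,a_j]\|\leq2^{-n}$ for $j\leq n$. For $N(n)$ large enough, $w_n=v_{N(n)}d_n$ satisfies
\[
\|w_n^*w_n-d_n^2\|\leq2^{-n-1},\qquad\|[w_n,a_j]\|\leq3\cdot2^{-n}\quad(j\leq n).
\]
So $\sum w_n^*w_n$ converges strictly to $1+k$, with $k$ compact and $\|k\|\leq1/2$. The column $w=(w_n)$ is therefore an adjointable operator $E'\to(E_0^\infty)^\infty\cong E_0^\infty$. Each $[w,a_j]$ is a norm convergent sum of compact operators, so $[w,a]$ is compact for all $a\in A$. The operator $V=w(1+k)^{-1/2}c$ has the required properties.
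\end{proof}

Applying this to every pair $(c_i,\chi_i)$ and using Lemma \ref{spread}, we obtain:

\begin{corollary}\label{criterion}
If $E_0$ weakly contains every $(A,B)$-module, then $L^2(G,E_0)^\infty$ is absorbing.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{absorb}]
(1) We use the separability argument of Thomsen \cite{Thomsen1}. Let $(a_j)$ be as above. To a module $E$ and vectors $\xi_1,\dots,\xi_n\in E$, attach the point $((\langle\xi_k,a_j\xi_l\rangle)_{k,l})_j$ of the separable metrizable space $M_n(B)^\N$. For each $n$, choose a countable dense subset of the set of all these points, and modules realizing its elements. Let $E_0$ be the direct sum of all the chosen modules. The coordinate $a_1=1$ controls the norms of the vectors, so approximation on the $a_j$ gives approximation on any finite subset of $A$. Thus $E_0$ weakly contains every module, and Corollary \ref{criterion} applies.

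(2) Let $W\in D_G(E^\infty,\maH)$ be an isometry, and let $s:E\oplus E^\infty\to E^\infty$ be the shift. Then
\[
(\xi,\eta)\mapsto Ws(\xi,W^*\eta)+(1-WW^*)\eta
\]
is a unitary in $D_G(E\oplus\maH,\maH)$. So $\maH$ and $\maH'$ are both related to $\maH\oplus\maH'$ by such unitaries.

(3) We show that $E_0=L^2(Z,B)$ weakly contains every module $E$. By density, we may assume that $\xi_k=f_k\xi_k'$, where the $f_k$ are supported in a compact set $K$. Cover $K$ by finitely many open sets $U_j$ on which each $f\in\mathcal F$ oscillates by less than $\delta$. Choose real $\phi_j\in C_c(U_j)$ with $\sum\phi_j^2=1$ on $K$.

Since $\nu$ is continuous and has full supports, there are real $\psi_j\in C_c(U_j)$ with $\int\psi_j^2d\nu^x=1$ for $x\in\rho(\supp\phi_j)$. Put $\omega_j(f)(x)=\int f\psi_j^2d\nu^x$ and
\[
\eta_k=\big(z\mapsto\psi_j(z)\,(\phi_j\xi_k)_{\rho(z)}\big)_j\in\bigoplus_jL^2(Z,E).
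\]
Kasparov's stabilization theorem embeds $E$ in $B^\infty$, forgetting $A$ and $G$. This embeds the direct sum in $E_0^\infty$, isometrically and compatibly with scalar multiplication by $C_0(Z)$. By $C_0(X)$-linearity of the representation on $E$,
\[
\langle\eta_k,f\eta_l\rangle=\langle\xi_k,f_\delta\,\xi_l\rangle,\qquad f_\delta:=\sum_j\phi_j^2\,(\omega_j(f)\circ\rho).
\]
For $z\in\supp\phi_j$, the number $\omega_j(f)(\rho(z))$ is an average of values of $f$ on $U_j$. Hence $|f_\delta-f|\leq\delta$ on $K$, and the error is at most $\delta\|\xi_k\|\|\xi_l\|$.
\end{proof}

\section{The operator homotopy lemma}\label{Homotopy}

We prove Proposition \ref{homotopy}. The scheme is that of Kasparov \cite{Kasparov2} and Skandalis \cite{Skandalis}; our task is to make every operator invariant. We use two classical non-equivariant results.

\medskip
\noindent\emph{The technical theorem} \cite[14.6.2]{Blackadar}. Let $I$ be a $\sigma$-unital $C^*$-algebra. Let $A_1,A_2\subset M(I)$ be $\sigma$-unital subalgebras with $A_1A_2\subset I$, and let $\Delta\subset M(I)$ be a separable subspace with $[\Delta,A_1]\subset A_1$. Then there is $0\leq M_0\leq1$ in $M(I)$ with $M_0A_1\subset I$, $(1-M_0)A_2\subset I$ and $[M_0,\Delta]\subset I$.

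\medskip
\noindent\emph{Homotopy invariance} \cite[18.5.3]{Blackadar}. Two cycles with the same class in $KK(C[0,1],\C)$ become operator homotopic after adding degenerate cycles.

\medskip
Apply the second result to the evaluations at $0$ and $1$, compress by the image of the unit, and take self-adjoint parts. We obtain a separable Hilbert space $H$ with grading $\epsilon$, a unital even representation of $C[0,1]$, and a norm continuous path of odd self-adjoint operators $T_t$ with the following properties:
\begin{itemize}
\item $T_t^2-1$ and $[T_t,\phi]$ are compact for all $\phi\in C[0,1]$;
\item for $j=0,1$, the operator $T_j$ commutes with $C[0,1]$, and $e_j:=1-T_j^2$ is the projection onto an even line on which $C[0,1]$ acts by evaluation at $j$.
\end{itemize}

Lift the given symmetry to a self-adjoint $F\in D_G(E)$. In degree $0$, let $\gamma$ be the grading of $E$ and take $F$ odd. In degree $1$, ignore all mentions of $\gamma$. Consider the $(A,B)$-module
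\[
\widetilde E=E\otimes_{B[0,1]}(B\otimes H),
\]
graded by $\gamma\epsilon$ in degree $0$. The algebra $\maL(E)$ and its ideal $J=\maK(E)$ act on $\widetilde E$. The operators $\epsilon,T_j,e_j$ act as intertwiners commuting with $\maL(E)$. We write $\maK=\maK(\widetilde E)$, and $y\sim y'$ when $y-y'$ is compact.

\medskip
\textbf{Step 1: invariant connections.} For $\xi\in E$, let $\Theta_\xi:B\otimes H\to\widetilde E$ be the operator $\zeta\mapsto\xi\otimes\zeta$. Choose a frame $(\xi_m)$ of homogeneous vectors of $E$, and set
\[
R'_t=\sum_m\Theta_{\xi_m}T_t\Theta_{\xi_m}^*,\qquad R_t=\Phi(R'_t).
\]
The path $R_t$ is norm continuous. Each $R_t$ is self-adjoint, invariant and properly supported, anticommutes with $\epsilon$ and commutes with $\gamma$.

The series
\[
R'_t\Theta_\xi-\Theta_\xi T_t=\sum_m\Theta_{\xi_m}[T_t,\langle\xi_m,\xi\rangle]
\]
converges in norm, because $(\langle\xi_m,\xi\rangle)_m\in B[0,1]^\infty$, and its terms are compact. For $\xi\in C_c(Z)E$,
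\[
R_t\Theta_\xi-\Theta_\xi T_t=\sum_i\int c_i^g\Big((R'_t)^g\,\Theta_{c_i^g\xi}-\Theta_{c_i^g\xi}\,T_t\Big)dg.
\]
This is compact by Lemma \ref{compact}, applied to $\kappa(\eta)=c_i(R'_t\Theta_\eta-\Theta_\eta T_t)$ and $v(g)=c_i^g\xi$. So $R_t\Theta_\xi\sim\Theta_\xi T_t$ for all $\xi\in E$.

Since $\theta_{\xi,\eta}$ acts as $\Theta_\xi\Theta_\eta^*$, it follows that $[R_t,J]\subset\maK$. It also follows that $y\Theta_\xi$ is compact for every $y$ in the set
\[
\maS=\{R_t^2-1,\ [R_t,F],\ [R_t,a],\ R_j-T_j\ :\ t\in[0,1],\ a\in A,\ j=0,1\}.
\]
As $\maS$ is self-adjoint up to signs, $\maS J$ and $J\maS$ lie in $\maK$.

\medskip
\textbf{Step 2: an invariant partition of unity.} Apply the technical theorem with $I=\maK$, $A_1=J+\maK$ and $A_2=C^*(\maS)$, taking for $\Delta$ the span of $A$, $F$, $R_t$, $T_j$, $e_j$, $\epsilon$ and $\gamma$. Averaging $M_0$ under conjugation by $\epsilon$ and $\gamma$ changes it by a compact operator, so we may assume that it commutes with both. Put
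\[
N_0=1-M_0,\qquad M=\Phi(M_0),\qquad N=\Phi(N_0)=1-M.
\]
These operators commute with $\epsilon$ and $\gamma$, and $M$ is pseudolocal by Proposition \ref{average}.

Let $\maC$ be the $C^*$-algebra of all locally compact operators on $\widetilde E$, invariant or not. We claim that
\begin{equation}\label{claim}
[M,Y]\in\maC\ \ (Y=F,T_j,e_j,R_t),\qquad MJ\subset\maK,\qquad N\maS\subset\maC.
\end{equation}

Each $Y$ is invariant and properly supported, so for $f\in C_c(Z)$,
\[
f[M,Y]=\sum_i\int f\,[c_iM_0c_i,Y]^gdg,
\]
with a compactly supported integrand. We have $[c_iM_0c_i,Y]\sim M_0[c_i^2,Y]$. This is compact for $Y=F$, since $[c_i^2,F]\in J$, and it is zero for $Y=T_j,e_j$. For $Y=R_t$ we use $N$ instead: $[c_iN_0c_i,R_t]\sim N_0[c_i^2,R_t]$ is compact since $[c_i^2,R_t]\in\maS$. Lemma \ref{compact} gives the first claim.

For $k\in C_c(Z)J$ we have $Mk=\sum_i\int(c_iM_0c_i)^gk\,dg$. Lemma \ref{compact}, with $V=J$ and $\kappa(k)=c_iM_0c_ik$, shows that this is compact. The second claim follows by density.

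For $y\in\maS$, the operator $c_iN_0c_iy\sim c_i^2N_0y$ is compact. If $y$ is invariant, then $fNy=\sum_i\int f(c_iN_0c_iy)^gdg$ is compact. If $y=[R_t,a]$, the same conclusion follows from Lemma \ref{compact} with $V=A$ and $\kappa(a)=c_iN_0c_i[R_t,a]$. Since $Ny$ is properly supported, this proves \eqref{claim}.

\medskip
\textbf{Step 3: the path.} Let $\mathfrak M$ be the $C^*$-algebra of operators $y$ on $\widetilde E$ with $y\maC+\maC y\subset\maC$. It contains the pseudolocal operators and the properly supported ones, and $\maC$ is an ideal in it. By Corollary \ref{quotient}, $Q^*_G(\widetilde E)$ embeds in $\mathfrak M/\maC$.

By \eqref{claim}, in $\mathfrak M/\maC$ the element $M$ commutes with $A,F,R_t,T_j,e_j$. Moreover $M^{1/2}$ annihilates $F^2-1$ and $[F,a]$, while $N^{1/2}$ annihilates $R_t^2-1$, $[R_t,a]$, $R_j-T_j$ and $F\epsilon R_t+R_tF\epsilon=[R_t,F]\epsilon$. Hence the invariant operator
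\[
\widetilde F_t=M^{1/2}F\epsilon+N^{1/2}R_t
\]
is, modulo $\maC$, a self-adjoint unitary commuting with $A$. The identity $[\widetilde F_t,aa']=[\widetilde F_t,a]a'+a[\widetilde F_t,a']$ shows that it is pseudolocal. In degree $0$ it is odd for $\gamma\epsilon$. So $(\widetilde E,\widetilde F_t)$ is a norm continuous path of symmetries.

\medskip
\textbf{Step 4: the end points.} Put $F'_j=Fe_j+T_j$. Since $e_j\widetilde E=E_{[j]}$, the pair $(\widetilde E,F'_j)$ is the sum of $(E_{[j]},F_{[j]})$ and the trivial symmetry $((1-e_j)\widetilde E,T_j)$. In $\mathfrak M/\maC$ we have $\widetilde F_j=M^{1/2}F\epsilon+N^{1/2}T_j$. Using $T_je_j=0$, $\epsilon e_j=e_j$ and $\epsilon T_j=-T_j\epsilon$, we find
\[
\widetilde F_jF'_j+F'_j\widetilde F_j=2M^{1/2}F^2e_j+2N^{1/2}(1-e_j)\geq0.
\]
As in \cite{CS}, it follows that $y_t=(1-t)\widetilde F_j+tF'_j$ satisfies $y_t^2\geq1/2$ in $Q^*_G(\widetilde E)$. Then $y_t|y_t|^{-1}$ is a path of symmetries from $\widetilde F_j$ to $F'_j$. Joining these two paths to that of Step 3 proves Proposition \ref{homotopy}. \qed

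\end{document}
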